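\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\let\defn\textbf

\begin{document}

\title{A short proof of Borel structurability\\ by simplicial complexes of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chen's theorem that a countable Borel equivalence relation structurable by contractible $n$-dimensional simplicial complexes embeds into one structurable by such complexes of degree at most (or exactly) $M_n := 2^{n-1}(n^2+3n+2)-2$. The new complex is defined by a single formula, using the barycentric subdivision and an arrangement of coordinate hyperplanes in $\R^n$, and the homotopy equivalence is explicit. The same construction gives degree $O(2^n n \log n)$.
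\end{abstract}

\section{Introduction}
\label{sec:intro}

An equivalence relation $E$ on a standard Borel space $X$ is a \defn{countable Borel equivalence relation} if it is a Borel subset of $X^2$ and its classes are countable. One may compare such relations by asking which structures can be placed on all of their classes at once in a Borel manner. If trees can be so placed, $E$ is called \defn{treeable}. Jackson, Kechris and Louveau \cite[3.10]{JKL} showed that after embedding a treeable $E$ into a larger relation, one can take the trees to have degree at most $3$. Chen \cite{Ch} extended this to all dimensions. In this paper we give a simpler proof of Chen's theorem.

The higher-dimensional analogues of trees are the contractible $n$-dimensional simplicial complexes, first considered in this setting by Gaboriau \cite{Ga}. We say that $E$ is \defn{structurable} by a class of complexes if each $E$-class can be made the vertex set of a complex from that class in a Borel manner; Section~\ref{sec:prelims} has the precise definition. The \defn{degree} of a vertex is the number of edges containing it. A \defn{Borel embedding} of $(X,E)$ into $(Y,F)$ is a Borel injection $f : X \to Y$ with $(f \times f)^{-1}(F) = E$. For $n \ge 1$, put
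\[
M_n := 2^{n-1}(n^2+3n+2)-2.
\]

\begin{theorem}[Chen]
\label{thm:main}
Suppose that the countable Borel equivalence relation $E$ is structurable by contractible $n$-dimensional complexes, where $n \ge 1$. Then there is a Borel embedding of $E$ into a countable Borel equivalence relation $F$ structurable by contractible $n$-dimensional complexes all of whose vertices have degree at most $M_n$. One may also arrange that all degrees equal $M_n$.
\end{theorem}

Our proof gives a smaller bound. A closer count (Section~\ref{sec:remarks}) yields $3, 10, 28$ for $n = 1,2,3$, where $M_n = 4, 22, 78$, and $O(2^n n \log n)$ in general. The value $3$ is that of \cite{JKL}. The value $10$ is announced in \cite{Ch}, as the result of a construction which is not described there.

No embedding is needed when $E$ is \defn{compressible}, that is, has no invariant Borel probability measure:

\begin{corollary}[Chen]
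\label{cor:compr}
If $E$ in Theorem~\ref{thm:main} is compressible, one may take $F = E$.
\end{corollary}

As in \cite{Ch}, these results come from a construction that applies to complexes of any homotopy type. A complex is \defn{locally finite} or \defn{locally countable} if all its degrees are finite or countable, respectively.

\begin{theorem}[Chen]
\label{thm:simp}
From a locally countable simplicial complex $(X,S)$ one can construct a homotopy equivalent locally finite complex $(Y,T)$. If $S$ is $n$-dimensional, $n \ge 1$, one can make $T$ $n$-dimensional with all degrees at most $M_n$, or all equal to $M_n$.

If $S$ is a Borel structuring of a countable Borel equivalence relation $(X,E)$, then in each of these cases $T$ can be taken to be a Borel structuring of a countable Borel equivalence relation $(Y,F)$. There is then a Borel embedding $f$ of $E$ into $F$, whose image meets every $F$-class, such that the complex on $[f(x)]_F$ is the one constructed from the complex on $[x]_E$.
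\end{theorem}

\begin{corollary}[Chen]
\label{cor:all}
Any countable Borel equivalence relation $E$ has a Borel embedding into one, $F$, which is structurable by contractible locally finite complexes. If $E$ is compressible, one may take $F = E$.
\end{corollary}

The proof in \cite{Ch} adapts an argument of Whitehead \cite[Theorem~13]{Wh} and proceeds by induction on skeleta. At each stage the complex is multiplied by a ray, and the next simplices are attached at heights given by a coloring $c$. Before a simplex can be attached, an iterated telescope has to be built over its boundary, and gluing lemmas are used to show that the fibers of the projection to $S$ stay contractible. The bound $M_n$ is the solution of a recurrence.

We keep from \cite{Ch} the coloring, the use of one ray for each dimension, and the passage to the Borel setting. The difference is that we first pass to the barycentric subdivision. Each simplex $s$ of $S$ is then a vertex, and if $\dim s \ge 1$ we place over it the hyperplane $y_{\dim s} = c(s)$ in $[0,\infty)^n$. Over a chain of simplices we place the intersection of their hyperplanes. The members of a chain have different dimensions, so these hyperplanes are transverse, and every fiber is nonempty, convex and of the right dimension. This removes the induction, the iterated telescopes and the gluing lemmas.

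Related ideas have been used for finite objects. Berdnikov \cite{Ber} replaces finite complexes by homotopy equivalent ones of bounded degree. He also begins by sorting the vertices of the barycentric subdivision by dimension, and then builds families of binary trees. For quantum codes, Hastings \cite{Has} lowers degrees by a thickening step, and Yuan, Baspin and Williamson \cite{YBW} do so by gluing planar layers in a pattern determined by colorings. We use none of these results.

Section~\ref{sec:prelims} fixes notation and recalls the standard facts we need. Section~\ref{sec:proofs} contains the proofs, with the descriptive set theory confined to Section~\ref{sec:borel}. Section~\ref{sec:problems} poses two problems about the bound.

\section{Preliminaries}
\label{sec:prelims}

A \defn{simplicial complex} $(X,S)$ consists of a set $X$ of vertices and a family $S$ of nonempty finite subsets of $X$, the \defn{simplices}, which includes the singletons and every nonempty subset of each of its members. We put $\dim s := |s|-1$. Following \cite{Ch}, \defn{$n$-dimensional} means that all simplices have dimension at most $n$. Topological terms refer to the geometric realization $|S|$, with the weak topology.

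The \defn{barycentric subdivision} $S'$ is the complex with vertex set $S$ whose simplices are the chains $\sigma = \{s_0 \subsetneq \dots \subsetneq s_k\}$. Its realization is homeomorphic to $|S|$. A point of $|S'|$ is a family $a = (a_s)_{s \in S}$ of nonnegative reals with sum $1$ whose support $\supp a := \{s \mid a_s > 0\}$ belongs to $S'$. For $\sigma \in S'$, we write $|\sigma|$ for the closed simplex $\{a \mid \supp a \subseteq \sigma\}$.

We order $\R^m$ coordinatewise. By a \defn{box} we mean a product of $m$ sets, each of the form $\{k\}$ or $[k,\infty)$ with $k \in \N = \{0,1,\dots\}$. A box is convex, has a least point, and contains every point lying between two of its points in the order. A nonempty finite intersection of boxes is a box.

We use the usual triangulation of a product of ordered complexes \cite[II.8]{ES}. For $|S'| \times [0,\infty)^m$, it has vertex set $S \times \N^m$, and its simplices are the chains
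\begin{equation}
\label{eq:chain}
(s_0,y^0) < \dots < (s_k,y^k) \qquad\text{with}\qquad y^k - y^0 \in \{0,1\}^m
\end{equation}
in the product order, where $S$ is ordered by inclusion. If $\sigma \in S'$ and $B$ is a box, then $|\sigma| \times B$ is the subcomplex consisting of those chains with all $s_i \in \sigma$ and all $y^i \in B$. The product topology agrees with the weak topology because $[0,\infty)^m$ is locally compact.

A \defn{coloring} of $S$ is a map $c : S \to \N$ such that distinct simplices of the same color are disjoint. A locally countable complex has a coloring: each connected component has countably many simplices, and we may enumerate them.

Finally, a \defn{Borel structuring} of a countable Borel equivalence relation $(X,E)$ is a complex $(X,S)$ such that $S$ is Borel in the space of finite subsets of $X$ and every simplex lies within one $E$-class. It is a structuring \defn{by} complexes of a given kind if its restriction to each class is of that kind. The Lusin--Novikov theorem \cite[18.10]{Kec} states that a Borel subset of a product of two standard Borel spaces with countable vertical sections has Borel projection and is a countable union of graphs of Borel partial functions.

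\section{Proofs}
\label{sec:proofs}

\subsection{A lemma on boxes}

Let $S$ be a complex, and let $H_s \subseteq [0,\infty)^m$ be a box for each $s \in S$. For $\sigma \in S'$ put $H_\sigma := \bigcap_{s \in \sigma} H_s$, and let
\[
Z := \bigcup_{\sigma \in S'} |\sigma| \times H_\sigma
= \{(a,y) \in |S'| \times [0,\infty)^m \mid y \in H_s \text{ for all } s \in \supp a\}.
\]
This is a union of subcomplexes of the product. So $Z = |T|$, where $T$ is the complex on
\[
Y := \{(s,y) \in S \times \N^m \mid y \in H_s\}
\]
whose simplices are the chains \eqref{eq:chain} with $y^i \in H_{s_j}$ for all $i,j$. We call $(Y,T)$ the \defn{complex of the family} $(H_s)$.

The next lemma is an instance of a general principle for diagrams of contractible spaces (see e.g.\ \cite{ZZ}). We prove it directly, by the device of discarding small coordinates which is familiar from partitions of unity (see \cite[Appendix~A.2]{Do}).

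\begin{lemma}
\label{lm:boxes}
If $H_\sigma \ne \emptyset$ for all $\sigma \in S'$, then the projection $p : Z \to |S'|$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\ell_s$ be the least point of $H_s$. For $a \in |S'|$, put $\eps(a) := \frac12 \max_s a_s$, and define $r(a) \in |S'|$ and $h(a) \in [0,\infty)^m$ by
\[
r(a)_s := \frac{\max(a_s - \eps(a),\,0)}{\sum_t \max(a_t - \eps(a),\,0)},
\qquad
h(a) := \max_s\, \bigl( \min(a_s/\eps(a),\,1) \cdot \ell_s \bigr),
\]
the last maximum being taken coordinatewise. Both maps are continuous on each closed simplex, hence continuous, and $\supp r(a) \subseteq \supp a$.

We check that $g(a) := (r(a),h(a))$ lies in $Z$. Choose $b \in H_{\supp a}$. Then $\ell_t \le b$ for all $t \in \supp a$, so $h(a) \le b$. If $s \in \supp r(a)$, then $a_s > \eps(a)$, so $\ell_s \le h(a) \le b$. Since $\ell_s$ and $b$ are in the box $H_s$, so is $h(a)$.

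Now $pg = r$ is linearly homotopic to the identity. To deform the identity of $Z$ into $gp$, move each point along the two line segments
\[
(a,y) \longrightarrow (r(a),y) \longrightarrow (r(a),h(a)).
\]
The first stays in $Z$ because the support does not grow. The second stays in $Z$ because both $y$ and $h(a)$ lie in the convex set $H_{\supp r(a)}$.
\end{proof}

\subsection{The main construction}
\label{sec:main}

Let $S$ be $n$-dimensional, $n \ge 1$, with a coloring $c$. Take $(Y,T)$ to be the complex of the family
\begin{equation}
\label{eq:main}
H_s :=
\begin{cases}
[0,\infty)^n & \text{if } \dim s = 0, \\
\{y \in [0,\infty)^n \mid y_{\dim s} = c(s)\} & \text{if } \dim s \ge 1.
\end{cases}
\end{equation}
For example, when $n = 1$ each vertex of $S$ becomes a ray, and each edge $s$ becomes a path of length two joining the points at height $c(s)$ on the rays of its endpoints.

Let $\sigma \in S'$ be a chain with $k+1$ members. They have distinct dimensions, so they prescribe distinct coordinates of $y$, and at least $k$ of them do prescribe one. Hence $H_\sigma$ is nonempty and
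\[
\dim(|\sigma| \times H_\sigma) \le k + (n-k) = n.
\]
Thus $T$ is $n$-dimensional, and by Lemma~\ref{lm:boxes} it is homotopy equivalent to $S$.

\subsection{The degree bound}
\label{sec:bound}

Fix a vertex $(s,y)$ of $T$. If $(t,z)$ is adjacent to it, then $y,z \in H_s \cap H_t$, and either $s \subseteq t$ and $z-y \in \{0,1\}^n$, or $t \subseteq s$ and $y-z \in \{0,1\}^n$. So there are at most $2(2^n-1)$ neighbors with $t = s$.

If $t \ne s$, then $j := \dim t$ differs from $\dim s$, and so takes one of $n$ values. For fixed $j$, the possible $t$ are pairwise disjoint: for $j = 0$ they are singletons, and for $j \ge 1$ they all have color $y_j$. They all meet $s$, so there are at most $|s| \le n+1$ of them. Given $t$, the sign of $z-y$ is determined, and $y,z$ agree in the coordinate numbered $\max(\dim s, \dim t) \ge 1$. This leaves at most $2^{n-1}$ choices of $z$. Therefore the degree of $(s,y)$ is at most
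\[
2(2^n-1) + n(n+1)2^{n-1} = M_n - (n-1)2^n \le M_n.
\]

\subsection{Exact degrees}
\label{sec:exact}

To make all degrees equal to $M_n$ we attach trees, as in \cite{Ch}, where this step is credited to the referee. Let $Y^*$ consist of the pairs $(v,w)$, where $v \in Y$ and $w$ is a finite, possibly empty, sequence of positive integers with $w_1 \le M_n - \deg v$ and $w_i \le M_n - 1$ for $i \ge 2$. Identify $v$ with $(v,\emptyset)$. Form $T^*$ from $T$ by joining each $(v,w)$ to those $(v,w') \in Y^*$ for which $w'$ extends $w$ by one term. Every vertex of $T^*$ has degree $M_n$. We have only attached a tree at each vertex of $T$, so $T^*$ is $n$-dimensional and deformation retracts onto $T$.

\subsection{The infinite-dimensional case}
\label{sec:infinite}

For a complex $S$ of arbitrary dimension with a coloring $c$, take $m = 1$ and let $(Y,T)$ be the complex of the family
\begin{equation}
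\label{eq:infinite}
H_s := [c(s),\infty).
\end{equation}
(This is a form of the usual mapping telescope.) Finitely many such rays always intersect, so $T$ is homotopy equivalent to $S$ by Lemma~\ref{lm:boxes}. If $(t,z)$ is adjacent to $(s,y)$, then $t$ meets $s$, $c(t) \le y$, and $|z-y| \le 1$. Each point of $s$ lies in at most one simplex of each color, so there are finitely many such $(t,z)$. Hence $T$ is locally finite. This finishes the first part of Theorem~\ref{thm:simp}.

\subsection{The Borel case}
\label{sec:borel}

The only choice made above was that of the coloring. It can be made in a Borel way by a lemma of Kechris and Miller \cite[7.3]{KM}, whose standard proof we include.

\begin{lemma}
\label{lm:coloring}
A Borel structuring $S$ of a countable Borel equivalence relation $(X,E)$ has a Borel coloring.
\end{lemma}

\begin{proof}
We may assume that $X$ is a Borel subset of $\R$. By Lusin--Novikov, $E$ is the union of the graphs of Borel maps $g_0, g_1, \ldots : X \to X$. Given $s = \{x_0 < \dots < x_k\} \in S$, let $q_i$ be the first rational in $(x_{i-1},x_i)$ in a fixed enumeration, for $1 \le i \le k$. For $0 \le i,j \le k$, let $e_{ij}$ be the least $e$ with $g_e(x_i) = x_j$. Color $s$ by the tuple $(k,(q_i),(e_{ij}))$. This is a Borel map into a countable set. The color and any one point $x \in s$ determine $s$: the rationals give the index $i$ with $x = x_i$, and then $x_j = g_{e_{ij}}(x)$ for all $j$. So distinct simplices of the same color are disjoint.
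\end{proof}

Now let $S$ be a Borel structuring of $(X,E)$, take a Borel coloring $c$, and let $(Y,T)$ be the complex of the family \eqref{eq:main} or \eqref{eq:infinite}, as appropriate. The condition $y \in H_s$ is Borel in $(s,y)$, so $Y$ is a Borel subset of $S \times \N^m$ and $T$ is Borel. Put
\[
(s,y) \mathrel{F} (t,z) \iff s \text{ and } t \text{ lie in the same $E$-class},
\qquad
f(x) := (\{x\}, \ell_{\{x\}}),
\]
where $\ell_s$ is again the least point of $H_s$. Then $F$ is a countable Borel equivalence relation on $Y$, and $f$ is a Borel embedding of $E$ into $F$ whose image meets every class. Each simplex of $T$ lies in one $F$-class. By definition, the restriction of $T$ to $[f(x)]_F$ is the complex constructed from the restrictions of $S$ and $c$ to $[x]_E$.

For exact degrees, note that $v \mapsto \deg v$ is Borel by Lusin--Novikov, so $Y^*$ and $T^*$ are Borel. We extend $F$ to $Y^*$ by putting $(v,w)$ in the class of $v$. This proves Theorem~\ref{thm:simp}. Theorem~\ref{thm:main} follows, since a complex homotopy equivalent to a contractible one is contractible.

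For the first assertion of Corollary~\ref{cor:all}, apply Theorem~\ref{thm:simp} to the structuring consisting of all nonempty finite subsets of $E$-classes, which is contractible on each class. For the second assertion and for Corollary~\ref{cor:compr}, we use \cite[2.3]{DJK}: if a compressible $E$ has a Borel embedding into $F$, then it has one whose image is a union of $F$-classes. Pulling back the structuring of $F$ along this embedding gives the required structuring of $E$.

\subsection{Some remarks}
\label{sec:remarks}

The count in Section~\ref{sec:bound} can be sharpened without changing $T$. Let $d := \dim s$. The possible $t$ of a given dimension $j$ are pairwise disjoint. So there is at most one if $j > d$, since each contains $s$, and there are at most $\lfloor (d+1)/(j+1) \rfloor$ if $j < d$, since each is contained in $s$. Also, $y$ and $z$ agree in coordinate $d$ if $d \ge 1$, and in coordinate $j$ if $j \ge 1$. Hence the degree of $(s,y)$ is at most $(n+4)2^{n-1} - 2$ if $d = 0$, and at most
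\[
(2^n - 2) + (d+1)2^{n-1} + 2^{n-2}\Bigl( n - d + \sum_{j=1}^{d-1} \Bigl\lfloor \frac{d+1}{j+1} \Bigr\rfloor \Bigr)
\]
if $1 \le d \le n$. The maximum over $d$ is $3, 10, 28$ for $n = 1,2,3$, and is $O(2^n n \log n)$ in general. Section~\ref{sec:exact} applies with any integer at least this maximum in place of $M_n$.

\section{Problems}
\label{sec:problems}

Let $D_n$ be the least number that can replace $M_n$ in the ``at most'' form of Theorem~\ref{thm:main}. It is observed in \cite{Ch} that Gaboriau's results \cite{Ga} give $D_n \ge n+1$. The exponential factor in our upper bound comes from the triangulation of the grid $[0,\infty)^n$, in which an interior vertex has $2(2^n-1)$ neighbors.

\begin{problem}
Is $D_n$ bounded by a polynomial in $n$?
\end{problem}

\begin{problem}
Is $D_2 < 10$?
\end{problem}

\end{document}
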